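\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\co}{\colon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\kk}{\Bbbk}
\newcommand{\un}{\mathbf{1}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\labela}{\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}}
\newcommand{\labeli}{\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}}

\begin{document}

\title[Non-semisimple HQFTs: skeins versus surgery]{Non-semisimple 3-dimensional homotopy quantum field theories: comparison of the skein and surgery approaches}
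\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a discrete group and let $\cc$ be a spherical $G$-graded tensor category over a perfect field whose components are finite but not necessarily semisimple. We prove that the skein (Turaev--Viro type) 3-dimensional HQFT of $\cc$ is isomorphic to a surgery HQFT built from the $G$-center of~$\cc$. For $G=1$, this identifies the non-compact TQFT of a spherical finite tensor category with the renormalized Lyubashenko TQFT of its Drinfeld center.
\end{abstract}
\maketitle

\section{Introduction}

A 3-dimensional Homotopy Quantum Field Theory (HQFT) with target $K(G,1)$, where $G$ is a discrete group, is a TQFT for surfaces and cobordisms carrying principal $G$-bundles, see \cite{Tu}. Turaev and Virelizier obtained such theories by state sums from spherical $G$-fusion categories $\cc$ with $\dim(\cc_1)\neq 0$ \cite{TV1}, and by surgery from $G$-modular categories \cite{TV3}. In \cite{TV4} they showed that, over an algebraically closed field, the state sum HQFT of $\cc$ is isomorphic to the surgery HQFT of the $G$-center $\zz_G(\cc)$, also in the presence of ribbon graphs colored by this center. (For $G=1$, see \cite{TV5} and \cite{Ba}.) Our aim is to prove a comparison theorem for categories which need not be semisimple, may have dimension zero, and are defined over any perfect field.

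Without semisimplicity, state sums are replaced by skein theory with modified traces. Building on \cite{CGPT}, Costantino, Geer, Patureau-Mirand, and Virelizier \cite{CGPV} associated a TQFT with every spherical finite tensor category. Costantino, Geer, Ha\"{\i}oun, and Patureau-Mirand \cite{CGHP} extended this construction to graded categories. We call the result the \emph{skein HQFT}. It is \emph{non-compact}: it is defined on the cobordisms all of whose components meet the incoming boundary. By \cite{CGPV}, already for $G=1$ this restriction can be lifted only for semisimple categories of non-zero dimension. On the surgery side, De Renzi, Gainutdinov, Geer, Patureau-Mirand, and Runkel \cite{DGGPR} renormalized the invariants of Lyubashenko \cite{Ly} and obtained a TQFT from every non-semisimple modular category.

Several partial comparisons are known for $G=1$. Chang and Cui \cite{CC} related the Kuperberg and Hennings invariants of Hopf algebras. M\"uller, Schweigert, Woike, and Yang \cite{MSWY} identified the string-net modular functor of a pivotal finite tensor category with the Lyubashenko modular functor of its center. The result closest to ours is due to Bridges, Cui, and Geer \cite{BCG}. They defined invariants of closed 3-manifolds containing graphs colored by the center and proved that the two scalar invariants of closed 3-manifolds agree, as conjectured (and proved for Hopf algebras) by Reina. As far as we know, the TQFTs themselves have not been identified, even for $G=1$, and no surgery counterpart of the graded skein HQFT was available.

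Let us state our results. Let $\cc=\oplus_{g\in G}\,\cc_g$ be a spherical $G$-finite category over a perfect field. This means that $\cc$ is a graded pivotal abelian category with finite components, equipped with a non-degenerate two-sided modified trace on projective objects (see Section~\ref{sec-cat}). We show that $\zz_G(\cc)$ is a $G$-ribbon category with a canonical modified trace, and we derive from it a \emph{surgery HQFT}.

\begin{thm}\label{thm-intro}
The skein HQFT of $\cc$ and the surgery HQFT of $\zz_G(\cc)$ are isomorphic symmetric monoidal functors.
\end{thm}

For $G=1$, our surgery HQFT is the TQFT of \cite{DGGPR}, normalized as in Section~\ref{sec-G1}. This gives:

\begin{cor}\label{cor-intro}
Let $\cc$ be a spherical finite tensor category over an algebraically closed field. The non-compact TQFT of \cite{CGPV} associated with $\cc$ is isomorphic to the restriction to non-compact cobordisms of the TQFT of \cite{DGGPR} associated with the Drinfeld center of $\cc$.
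\end{cor}

Theorem~\ref{thm-intro} follows from a stronger statement concerning surfaces with marked points and cobordisms with colored ribbon graphs. Such a cobordism is \emph{admissible} if each of its components meets the incoming boundary or contains an edge with projective color.

\begin{thm}\label{thm-intro-graph}
Both HQFTs extend to all admissible cobordisms containing $\zz_G(\cc)$-colored $G$-graphs, and these extensions are isomorphic.
\end{thm}

Theorem~\ref{thm-intro-graph} is the union of Theorems~\ref{thm-ext}, \ref{thm-closed}, and~\ref{thm-main}, which also compute the state spaces. For $G$-fusion categories of non-zero dimension it reduces to the comparison theorem of \cite{TV4}, see Section~\ref{sec-fusion}. Perfectness of the field is only used to produce chromatic maps, without which the skein HQFT is not defined. Our results hold over any field as soon as these maps exist.

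As in \cite{TV4}, we extend the first theory to graphs, compute the vector of a solid torus, and then compare state spaces. The semisimple tools used there (a basis of the torus space and duality of surfaces) are not available. We replace them with an averaging operation, which turns morphisms of $\cc$ into morphisms of the center (Section~\ref{sec-av}), and with a local lemma trading a projective edge on a surface for a strand in the interior of a handle (Lemma~\ref{lem-tube}). The handle maps and their relations come from \cite{CGPV,CGHP}. For $G=1$, the trace and the chromatic maps of the center (Lemma~\ref{lem-trace}) and the surgery formula for closed manifolds (Theorem~\ref{thm-closed}) are essentially in \cite{BCG}, where the formula is obtained from Heegaard diagrams. The appendix compares our model of $\zz_G(\cc)$ with the usual one.

Throughout, $\kk$ is a field, $G$ is a discrete group, and manifolds are smooth and oriented. A \emph{$G$-bundle} is a principal $G$-bundle, with $G$ acting on the right.

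\section{Graded finite categories}\label{sec-cat}

We fix here our algebraic data and set up the calculus of red loops.

\subsection{$G$-finite categories}
A \emph{$G$-finite category} is a $\kk$-linear abelian pivotal category $\cc=\oplus_{g\in G}\,\cc_g$ with bilinear monoidal product such that $\End(\un)=\kk$, $\cc_g\otimes\cc_h\subset\cc_{gh}$, and each $\cc_g$ is equivalent to the category of finite-dimensional modules over a non-zero finite-dimensional algebra. We only use homogeneous objects and write $|X|$ for the degree of $X$. The following facts are standard, see \cite[Chapters 4 and 6]{EGNO}. The monoidal product is exact, $\un$ is simple, and tensoring with a non-zero object is faithful. The projective objects coincide with the injective ones and are stable under duality and under tensoring with arbitrary objects.

\subsection{Spherical structures}
A $G$-finite category is \emph{spherical} if it is equipped with linear forms $\mt\co\End(P)\to\kk$, for all projective $P$, such that:
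\begin{enumerate}
\labeli
\item $\mt(ab)=\mt(ba)$ for morphisms $a,b$ between projective objects;
\item the value of $\mt$ on an endomorphism of $P\otimes X$ (respectively, $X\otimes P$) equals its value on the right (respectively, left) partial trace over $X$;
\item the pairing $\Hom(X,P)\times\Hom(P,X)\to\kk$, $(a,b)\mapsto\mt(ab)$, is perfect for all~$X$.
\end{enumerate}
By \cite{GPV}, a $\cc$-colored graph in $S^2$ having a projective edge then has a well-defined isotopy invariant, its \emph{evaluation}: cut that edge and apply $\mt$. In particular, $\mt(f^*)=\mt(f)$.

Suppose that $X$ or $Y$ is projective. By \emph{dual bases for $(X,Y)$} we mean bases $a_i\co X\to Y$ and $b_i\co Y\to X$ which are dual for the pairing (iii). By (i), the tensor $\sum_i a_i\otimes_\kk b_i$ is natural in $X$ and $Y$. By (ii), bending a tensor factor from one object to the other carries dual bases to dual bases.

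\subsection{Chromatic maps}
Let $R$ be a projective generator of $\cc_g$ and let $P$ be projective. Following \cite{CGPV,CGHP}, we call $c\in\End(R\otimes P)$ a \emph{chromatic map} if
\begin{equation}\label{eq-chr}
\sum_i(b_i\otimes\id_P)\,c\,(a_i\otimes\id_P)=\id_{X\otimes P}
\end{equation}
for all $X\in\cc_g$, where $(a_i,b_i)$ are dual bases for $(X,R)$. Chromatic maps in $\End(P\otimes R)$ are defined symmetrically, and duality exchanges the two kinds.

Over algebraically closed fields, the next lemma is proved in \cite{CGPV,CGHP}. Our proof combines Higman's criterion with a bimodule argument of Auslander and Reiten~\cite{AR}.

\begin{lem}\label{lem-chr}
Let $\cc$ be a spherical $G$-finite category whose simple objects have separable endomorphism algebras (for example, $\kk$ is perfect or $\cc$ is $G$-fusion). Then chromatic maps exist for all $g$, $R$, and $P$.
\end{lem}
\begin{proof}
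The algebra $E=\End(R)$ is symmetric with respect to $\mt$, and $N=\End(R\otimes P)$ is an $E$-bimodule. As $X,Y$ run over $\cc_g$, the modules $\Hom(R,Y)$ and $\Hom(X,R)$ run over all finite-dimensional right and left $E$-modules. The functor $\Hom(X\otimes P,Y\otimes P)$ is exact in $X$ and in $Y$, because tensoring with $P$ splits short exact sequences. Hence
$$
\Hom(X\otimes P,Y\otimes P)\simeq\Hom(R,Y)\otimes_EN\otimes_E\Hom(X,R).
$$
Using projective resolutions in both variables, we deduce that $\mathrm{Tor}_1^{E^e}(N,M\otimes_\kk M')=0$ for all finite-dimensional one-sided modules $M,M'$, where $E^e=E\otimes_\kk E^{\mathrm{op}}$. Take $M=M'=E/\mathrm{rad}(E)$. By separability, $M\otimes_\kk M'=E^e/\mathrm{rad}(E^e)$. So $N$ is a projective bimodule.

Let $(a_i,b_i)$ be dual bases of $E$. The central elements of the bimodule $E\otimes_\kk E$ are the elements $\sum_ib_i(e\otimes1)a_i$ with $e\in E$. Therefore every central element of a projective bimodule has the form $\sum_ib_i\,c\,a_i$. For $\id\in N$, this gives \eqref{eq-chr} with $X=R$. Both sides of \eqref{eq-chr} are natural in $X$, and every $X$ is a quotient of a power of $R$. So \eqref{eq-chr} holds for all $X$.
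\end{proof}

\emph{From now on, $\cc$ is a spherical $G$-finite category over $\kk$ which has chromatic maps for all $g$, $R$, and $P$.}

\subsection{Red loops}\label{sec-red}
We shall use diagrams in the plane, on surfaces, and (for the center) in 3-manifolds. In each setting, the part of a diagram inside a box may be replaced with another one representing the same morphism, provided a projective edge remains outside the box.

A \emph{red loop} is an oriented closed strand with a prescribed degree $g$ but no color, such that the crossings and coupons through which it runs are (di)natural in its color. Thus a morphism placed on the loop can be slid along it. To \emph{make the loop blue}, color it with a projective generator $R$ of degree $g$, pick a projective edge running beside it, and join the two by a chromatic map. The following properties go back to \cite{CGPT,CGPV}. In (c) we assume that projective edges can be brought to any point of the loop; this will always be the case.

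\begin{lem}\label{lem-red}
\begin{enumerate}
\labela
\item The result does not depend on $R$, on the projective edge, or on the chromatic map. It is unchanged if the loop is reversed and $g$ is inverted.
\item Open the $R$-colored loop at a point and attach its ends to two $X$-colored strands by dual bases for $(X,R)$. The sum of these diagrams is the diagram in which the two strands are joined by an $X$-colored strand following the loop.
\item Suppose that the loop meets the rest of the diagram only at crossings compatible with tensor products. Then any edge can be slid over the loop, whose degree changes accordingly.
\end{enumerate}
\end{lem}
\begin{proof}
For (b), slide $a_i$ and $b_i$ along the loop up to the chromatic map and use \eqref{eq-chr}.

For (a), let $(R,c)$ and $(R',c')$ be two choices, located at different points and on either side of the loop. Start with the first one. At the second point, use \eqref{eq-chr} for $c'$ to expand the identity of the $R$-strand. The $R$-loop is now open and attached by dual bases to a short $R'$-strand carrying $c'$. By (b), this is the $R'$-loop carrying $c'$. Reversing the loop replaces $R$ and $c$ with their duals.

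For (c), let an edge colored $X$ run parallel to the loop, say on its right, except along a short gap. Put the chromatic map $c$ in the gap. On the doubled part, expand the identity of $R\otimes X$ by \eqref{eq-chr}, using a chromatic map $c'$ for a generator $R'$ of degree $g|X|$. Slide the dual bases to the two ends of the gap. After bending the legs colored $X$, they become dual bases for $(R'\otimes X^*,R)$ surrounding $c$. By \eqref{eq-chr} they sum to the identity of $R'\otimes X^*$. What remains is the $R'$-loop carrying $c'$, with $X$ passing straight along the gap.
\end{proof}

\section{The graded center}\label{sec-center}

The crossing of $\zz_G(\cc)$ is constructed in \cite{TV2} from objects of invertible dimension, and a component of $\cc$ may contain no such object. We therefore use a strict model by pseudonatural transformations, as in \cite{BGM}.

\subsection{A strict model}
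An object of degree $g$ of $\bb=\zz_G(\cc)$ is a family $A=(A_s)_{s\in G}$ with $A_s\in\cc_{s^{-1}gs}$, together with isomorphisms
$$
\sigma_{s,X}\co A_s\otimes X\to X\otimes A_{s|X|}
$$
which are natural in $X$ and satisfy $\sigma_{s,X\otimes Y}=(\id_X\otimes\sigma_{s|X|,Y})(\sigma_{s,X}\otimes\id_Y)$. Morphisms are families $(f_s)_s$ commuting with $\sigma$. We draw $\sigma$ as a crossing at which $A$ passes \emph{behind} $X$, and we call $s$ the \emph{index}. Indices of morphisms are omitted when they are clear.

Tensor products, duals, kernels, and cokernels are taken index by index. So $\bb=\oplus_g\bb_g$ is a graded pivotal abelian category. The functor $A\mapsto A_1$ is exact. It is faithful because $\id_X\otimes f_{|X|}$ is conjugate to $f_1\otimes\id_X$. The formulas
$$
\varphi_h(A)_s=A_{hs},\qquad (\sigma_{s,A'_s})_s\co A\otimes A'\to A'\otimes\varphi_{|A'|}(A)
$$
define a strict crossing and a $G$-braiding of $\bb$.

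\subsection{Free objects}
For $X\in\cc_g$, put
$$
(LX)_s=\int^{Y\in\cc_s}Y^*\otimes X\otimes Y,
$$
with universal maps $\iota_Y$, and write $\iota=\iota_\un\co X\to(LX)_1$. By exactness, this coend exists and can be computed on projective objects $Y$ only, see \cite[Section 5.1]{KL}. As for the usual center \cite{DS}, the formula
$$
\sigma_{s,V}(\iota_Y\otimes\id_V)=(\id_V\otimes\iota_{Y\otimes V})(\mathrm{coev}_V\otimes\id_{Y^*\otimes X\otimes Y\otimes V})
$$
makes $LX$ an object of $\bb_g$. (Invertibility of $\sigma$ follows from rigidity.) Define $p\co(LX)_1\to X$ by $p\,\iota_Y=\sum_ib_i^*\otimes\id_X\otimes a_i$, where $Y\in\cc_1$ is projective and $(a_i,b_i)$ are dual bases for $(Y,\un)$. This family is dinatural by the naturality of dual bases. The two definitions give
\begin{equation}\label{eq-cut}
(\id_Y\otimes p)\,\sigma_{1,Y}\,(\iota\otimes\id_Y)=\sum_i(b_i\otimes\id_X)(\id_X\otimes a_i).
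\end{equation}
In words, a $Y$-colored strand passing in front of $LX$ between $\iota$ and $p$ is cut open by dual bases.

\begin{lem}\label{lem-free}
\begin{enumerate}
\labela
\item The map $\Hom_\bb(LX,A)\to\Hom_\cc(X,A_1)$, $f\mapsto f_1\iota$, is bijective.
\item The category $\bb$ is $G$-finite. If $R$ is a projective generator of $\cc_g$, then $LR$ is a projective generator of $\bb_g$.
\item If $Q\in\bb$ is projective, then so are all the objects $Q_s\in\cc$.
\item The category $\bb$ is $G$-ribbon, that is, its left and right twists coincide.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The inverse map carries $x\co X\to A_1$ to the morphism $f$ given by
$f_s\iota_Y=(\mathrm{ev}_Y\otimes\id)(\id_{Y^*}\otimes\sigma_{1,Y})(\id_{Y^*}\otimes x\otimes\id_Y)$.

(b) This follows from (a), since $A\mapsto A_1$ is exact and faithful and $LR\neq0$ by \eqref{eq-cut}.

(c) By (b), we can assume that $Q=LX$ with $X$ projective. Let $R$ be a projective generator of $\cc_s$ and let $c\in\End(X\otimes R)$ be chromatic. Define $j\co(LX)_s\to R^*\otimes X\otimes R$ by $j\iota_Y=\sum_ib_i^*\otimes c(\id_X\otimes a_i)$, with dual bases for $(Y,R)$. Dinaturality and \eqref{eq-chr} give $\iota_Rj=\id$. So $(LX)_s$ is a retract of a projective object.

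(d) Let $A\in\bb_g$. The twists $\theta^l,\theta^r\co A_s\to A_{gs}$ are the left partial trace of $\sigma_{s,A_s}$ and the right partial trace of $\sigma_{s,A_{gs}}$. If $A$ is projective, then for all $f\co A_{gs}\to A_s$ in $\cc$,
$$
\mt(\theta^lf)=\mt\bigl(\sigma_{s,A_s}(\id\otimes f)\bigr)=\mt\bigl((f\otimes\id)\sigma_{s,A_{gs}}\bigr)=\mt(f\theta^r).
$$
Hence $\theta^l=\theta^r$. The general case follows by naturality, since every object is a quotient of a projective one. (For $G=1$, this is a theorem of Shimizu \cite{Sh}.)
\end{proof}

\subsection{Probes}\label{sec-probes}
Let $\varepsilon\co Q\to\un$ be an epimorphism in $\bb$ with $Q$ projective. For every projective $P\in\cc$, the map $\varepsilon_s\otimes\id_P$ has a section $P\to Q_s\otimes P$. Insert this section in a $P$-colored edge of a diagram, lead the $Q$-strand along any path behind all other strands, and end it with $\varepsilon$. We call this strand a \emph{probe}. A probe does not change the value of the diagram, since $\varepsilon$ can be pulled back along the path. Probes allow us to bring a projective edge to any place.

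\subsection{Averaging}\label{sec-av}
Let $A,A'\in\bb_g$, one of them projective, and let $x\co A_r\to A'_r$ be a morphism in $\cc$. For $s\in G$, surround $x$ with a red circle of degree $s^{-1}r$ passing in front of both legs, so that the index is $r$ inside the circle and $s$ outside. This defines a morphism $\Av(x)_s\co A_s\to A'_s$.

\begin{lem}\label{lem-av}
\begin{enumerate}
\labela
\item The family $\Av(x)$ is a morphism $A\to A'$ in $\bb$. For morphisms $u,v$ and objects $V$ of $\bb$, we have, whenever both sides are defined,
\begin{gather*}
\Av(vxu)=v\Av(x)u,\\
\Av(x\otimes\id_V)=\Av(x)\otimes\id_V,\qquad\Av(\id_V\otimes x)=\id_V\otimes\Av(x).
\end{gather*}
Averaging also commutes with bending of legs.
\item $\mt(\Av(x)_s\,y)=\mt(x\,\Av(y)_r)$ for all $y\co A'_s\to A_s$ in $\cc$.
\item $\Av(\iota p)=\id_{LX}$ for all projective $X\in\cc$.
\end{enumerate}
\end{lem}
\begin{proof}
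(a) A strand passing in front of $A$ below the circle can be slid over the circle by Lemma~\ref{lem-red}(c). It then passes in front of $A'$ above the circle. So $\Av(x)$ commutes with $\sigma$. The other claims hold because strands and coupons colored by $\bb$ move freely behind the circle.

(b) Both sides evaluate the same diagram on $S^2$, in which a red circle separates $x$ from $y$.

(c) In the diagram of $\Av(\iota p)_1\,\iota$, the lower arc of the circle passes between $\iota$ and $p$. By \eqref{eq-cut} and Lemma~\ref{lem-red}(b) for the object $\un$, the circle can be erased. Thus $\Av(\iota p)_1\,\iota=\iota$, and Lemma~\ref{lem-free}(a) applies.
\end{proof}

A \emph{density} of a projective object $Q\in\bb$ is a morphism $d\in\End_\cc(Q_r)$ such that $\Av(d)=\id_Q$. Since $Q$ is a retract of some $LX$ with $X$ projective, Lemma~\ref{lem-av} shows that densities of index $1$ exist.

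\begin{lem}\label{lem-trace}
\begin{enumerate}
\labela
\item The formula $\mt^\bb(f)=\mt(f_r\,d)$, where $f\in\End_\bb(Q)$ and $d$ is any density of $Q$, makes $\bb$ spherical. The trace $\mt^\bb$ is invariant under the crossing.
\item If $X$ is projective and $(a_i,b_i)$ are dual bases for $(A,LX)$, then $(pa_i,b_i\iota)$ are dual bases for $(A_1,X)$.
\item Let $P\in\bb$ be projective with density $d\in\End(P_1)$, and let $c\in\End(R\otimes P_1)$ be a chromatic map in $\cc$. Then
\begin{equation}\label{eq-chrB}
c^\bb=\Av\bigl((\iota\otimes d)\,c\,(p\otimes\id)\bigr)\in\End_\bb(LR\otimes P)
\end{equation}
is a chromatic map in $\bb$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By Lemma~\ref{lem-av}(b), for any density $d$ and any $x\in\End_\cc(Q_s)$, we have $\mt(\Av(x)_r\,d)=\mt(x)$. Every $f$ is an average, namely $f=\Av(fd')$ for a density $d'$. So $\mt^\bb$ does not depend on the density or on its index, is invariant under the crossing, and satisfies
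\begin{equation}\label{eq-trav}
\mt^\bb(\Av(x))=\mt(x).
\end{equation}
For $u\co Q\to Q'$ and $v\co Q'\to Q$, we have $uv=\Av(udv)$, so that $\mt^\bb(uv)=\mt(udv)=\mt^\bb(vu)$. The partial trace properties hold because $d\otimes\id$ and $\id\otimes d$ are densities. If $u\co A\to Q$ is non-zero, pick $x\co Q_1\to A_1$ with $\mt(u_1x)\neq0$. Then $\mt^\bb(u\Av(x))\neq0$ by \eqref{eq-trav}. Morphisms $Q\to A$ are treated in the same way.

(b) The morphisms $b_j\iota$ form a basis by Lemma~\ref{lem-free}(a), and $\mt(pa_ib_j\iota)=\mt(a_ib_j\,\iota p)=\mt^\bb(a_ib_j)=\delta_{ij}$.

(c) For dual bases $(a_i,b_i)$ for $(A,LR)$, part (b) and \eqref{eq-chr} give
\[
\sum_i(b_i\otimes\id)c^\bb(a_i\otimes\id)=\Av\Bigl(\sum_i(b_i\iota\otimes d)\,c\,(pa_i\otimes\id)\Bigr)=\Av(\id_A\otimes d)=\id.\qedhere
\]
\end{proof}

Thus Section~\ref{sec-red} applies to $\bb$ as well as to $\cc$.

\section{Graph HQFTs and the main theorems}

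\subsection{Colored $G$-graphs}
We use the colored $G$-graphs of \cite{TV4}, phrased in terms of bundles. In the definition of $\bb$, the set of indices may be replaced with a $G$-torsor $T$. The degree is then a map $m\co T\to G$ with $m(sh)=h^{-1}m(s)h$, and $A_s\in\cc_{m(s)}$. We call such families \emph{$T$-objects}. A choice of $s_0\in T$ identifies them with the objects of $\bb_{m(s_0)}$, and replacing $s_0$ with $s_0h$ applies $\varphi_h$.

A \emph{$G$-graph} in a compact 3-manifold $M$ is a ribbon graph $\Omega$, made of arcs and coupons and with free ends on $\partial M$, together with a $G$-bundle on $M\setminus\Omega$. Push an arc or a coupon $e$ off $\Omega$ along the framing. The sections of the bundle over this copy form a torsor $T_e$, and the holonomy around $e$ is a map $m$ as above. A \emph{coloring} assigns a $T_e$-object of degree $m$ to each arc $e$. To each coupon it assigns a morphism between the tensor products determined by the adjacent arcs, whose torsors are identified with that of the coupon.

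Similarly, a \emph{colored $G$-surface} is a closed surface with finitely many marked points and a $G$-bundle on their complement. Each marked point carries a sign, a tangent vector, and a $T$-object, where $T$ is the fiber at a nearby point in the direction of this vector.

\subsection{Admissible graph HQFTs}
A \emph{cobordism} $\Sigma_0\to\Sigma_1$ between colored $G$-surfaces is a compact 3-manifold $M$ with a colored $G$-graph $\Omega$ and an identification of its boundary with $(-\Sigma_0)\sqcup\Sigma_1$. Cobordisms are taken up to isomorphism and up to insertion of identity coupons. They are composed by gluing, with identity coupons at the junctions. We often write $M$ for $(M,\Omega)$.

A cobordism is \emph{admissible} if each component of $M$ disjoint from $\Sigma_0$ contains an arc with projective color. Admissible cobordisms form a symmetric monoidal category $\Cob^{\mathrm{ad}}_\bb$. An \emph{admissible graph HQFT} is a symmetric strong monoidal functor $\Cob^{\mathrm{ad}}_\bb\to\Vect_\kk$. Its restriction to unmarked surfaces and empty graphs is a non-compact HQFT.

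We prove the following theorem in Section~\ref{sec-skein}.

\begin{thm}\label{thm-ext}
The skein HQFT of $\cc$ extends to an admissible graph HQFT $\Sk$.
\end{thm}

\subsection{The surgery invariant}
A \emph{bichrome} graph is defined like a colored $G$-graph, except that some arcs having both ends on the same coupon are \emph{red} and have no color. Such a coupon carries a family of morphisms which is dinatural in the projective colors that its red arcs can take. A red arc with its coupon is a red loop for $\bb$. We make it blue using a projective arc of the same component of $M$, dragged to it by an isotopy. Admissibility refers to the arcs which are not red. A framed knot with trivial holonomy along its longitude is regarded as a red arc with an identity coupon.

Let $F$ be the Reshetikhin--Turaev functor of the $G$-ribbon category $\bb$, see \cite{TV3}. It is computed from a diagram, viewed from the side of the framing, by replacing each crossing with $\sigma^{\pm1}$. For a colored $G$-graph $\Omega\subset S^3$ having a projective arc, cut this arc to obtain a graph $\Omega'$ with two ends and put $F'(\Omega)=\mt^\bb(F(\Omega'))$.

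Now let $\Omega$ be an admissible bichrome graph in a closed connected 3-manifold $M$. Present $M$ by surgery on a framed link $\Lambda\subset S^3$, with $\Omega$ in the exterior of $\Lambda$. The bundle has trivial holonomy along the longitudes of $\Lambda$, so we may color $\Lambda$ red. Make all red loops blue and put
\begin{equation}\label{eq-tau}
\tau(M,\Omega)=F'(\Lambda\cup\Omega).
\end{equation}
We extend $\tau$ multiplicatively to disconnected manifolds. No normalizing factor is needed in \eqref{eq-tau}:

\begin{thm}\label{thm-closed}
For every admissible bichrome graph $\Omega$ in a closed 3-manifold~$M$,
$$
\tau(M,\Omega)=\Sk(M,\Omega),
$$
where the red arcs are made blue in any way. In particular, $\tau(M,\Omega)$ does not depend on the choices made.
\end{thm}

\subsection{The surgery graph HQFT}
We apply to $\tau$ the universal construction of \cite{BHMV}, as is done in \cite{DGGPR} for $G=1$. A \emph{test} on a colored $G$-surface $\Sigma$ is an admissible cobordism $T\co\Sigma\to\emptyset$ whose graph is allowed to be bichrome. Let $\V(\Sigma)$ be the vector space freely generated by the admissible cobordisms $\emptyset\to\Sigma$, modulo the combinations $\sum_k\lambda_kM_k$ such that $\sum_k\lambda_k\tau(T\circ M_k)=0$ for all tests $T$. Gluing makes $\V$ a functor on $\Cob^{\mathrm{ad}}_\bb$, and disjoint union induces maps $\V(\Sigma)\otimes\V(\Sigma')\to\V(\Sigma\sqcup\Sigma')$. We call $\V$ the \emph{surgery graph HQFT}. Its definition involves only $\bb$ and $\mt^\bb$.

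\subsection{The comparison theorem}
For $\alpha,\beta\in G$, put $\LL_{\alpha,\beta}=\int^{X\in\bb_\beta}\varphi_\alpha(X)^*\otimes X$.

\begin{thm}\label{thm-main}
The assignment $M\mapsto\Sk(M)(1)$ induces a monoidal natural isomorphism $\V\to\Sk$. In particular, $\V$ is an admissible graph HQFT. If $\Sigma$ is connected of genus $n$, then
\begin{equation}\label{eq-state}
\V(\Sigma)\simeq\Sk(\Sigma)\simeq\Hom_\bb\bigl(\LL_{\alpha_1,\beta_1}\otimes\cdots\otimes\LL_{\alpha_n,\beta_n}\otimes W,\un\bigr)^*.
\end{equation}
Here $\alpha_j,\beta_j$ are the holonomies along standard generators of the handles, and $W$ is the tensor product of the colors of the marked points, dualized according to their signs (see Section~\ref{sec-standard}).
\end{thm}

Theorems~\ref{thm-closed} and~\ref{thm-main} are proved in Sections~\ref{sec-comp} and~\ref{sec-proof}, respectively.

\section{The skein graph HQFT}\label{sec-skein}

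\subsection{Skein spaces}
A \emph{skein} on a colored $G$-surface $\Sigma$ is a $\cc$-colored graph $\Gamma\subset\Sigma$, together with a section of the bundle over each face (component of $\Sigma\setminus\Gamma$), subject to three conditions.
\begin{enumerate}
\labeli
\item Across an edge colored $X$, the section is multiplied by $|X|$ from left to right.
\item Each marked point is the end of exactly one edge, oriented according to the sign. The tangent vector prolongs this edge and points into a face. If $s$ is the section over this face and $A$ is the color of the point, then the edge is colored $A_s$.
\item Each component of $\Sigma$ contains a projective edge.
\end{enumerate}
The space $\Sk(\Sigma)$ is spanned by skeins, modulo isotopy and two kinds of local relations. The first are the linear relations valid in $\cc$, applied in a box containing no marked point. The second allow an edge to be pushed across a marked point; it then crosses in front of the edge ending there, by means of $\sigma$. In both cases a projective edge must remain outside the disk where the change occurs, in the same component of $\Sigma$. Clearly $\Sk(\Sigma\sqcup\Sigma')=\Sk(\Sigma)\otimes\Sk(\Sigma')$, and probes do not change the class of a skein.

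\subsection{Elementary cobordisms}
We associate operations on skeins with collars and with handles of index $1,2,3$. Handles are attached away from the marked points, over which the graph is vertical.

\emph{Collars.} Let $\Omega$ be a colored $G$-graph in $\Sigma\times[0,1]$, which we view from the side of $\Sigma\times\{0\}$. Put $\Omega$ in general position with its framing pointing to the viewer, and superpose its projection with a skein $\Gamma$ on $\Sigma\times\{0\}$. A vertical segment from $\Sigma\times\{0\}$ to a visible point of $\Omega$ transports the section of a face of $\Gamma$ to an index $s$. Color the strand or coupon at that point with its component of index $s$. At each double point, put the crossing $\sigma^{\pm1}$ of the farther strand. Transporting the sections up to $\Sigma\times\{1\}$, we obtain a skein on this surface.

\emph{1-handles.} Move $\Gamma$ off the two attaching disks. The sections over the faces containing these disks extend to the two halves of the new tube. Along the belt circle they differ by some $g\in G$. Add the belt circle as a red loop of degree $g$, and make it blue using a probe.

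\emph{2-handles.} Using a probe, arrange that a projective edge crosses the attaching circle. Fuse all the edges crossing it into one projective edge $X$, which has degree $1$. Cut along the circle, cap off, end the two halves of the edge with dual bases for $(\un,X)$, and sum.

\emph{3-handles.} Evaluate the skein on the attaching sphere.

Without marked points, these are the skein spaces and handle maps of \cite{CGPV} for $G=1$, and of \cite{CGHP} in general. (In \cite{CGHP} the bundle is encoded by base points and holonomies, and the spaces are shown to be independent of the base points.)

\begin{lem}\label{lem-ops}
\begin{enumerate}
\labela
\item These operations induce linear maps of skein spaces. The map of a collar depends only on the isotopy class of $\Omega$, is compatible with stacking, and depends on the part of $\Omega$ in a box only through its image under $F$.
\item Operations performed in disjoint regions commute.
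\item A cancelling pair of handles of indices $(1,2)$ or $(2,3)$, attached in a small disk, induces the identity.
\end{enumerate}
\end{lem}
\begin{proof}
(a) \emph{Collars.} Naturality and multiplicativity of $\sigma$ allow a strand of $\Omega$ to pass behind any coupon, crossing, or box. The coupons of $\Omega$ pass behind any strand because they are morphisms of $\bb$. Curls are handled by Lemma~\ref{lem-free}(d). Passing a strand across an end of $\Omega$ on $\Sigma\times\{0\}$ gives an isotopy of the superposed diagram. Passing it across an end on $\Sigma\times\{1\}$ gives the relation at a marked point. This accounts for all relations on $\Gamma$ and all Reidemeister moves on $\Omega$. The other two claims hold by construction.

\emph{1-handles.} To compare two probes, insert both. The unused probe can be retracted, and the choice of the used one is immaterial by Lemma~\ref{lem-red}(a). Two ways of moving $\Gamma$ off the disks differ by passing edges over a disk, that is, by sliding them over the red loop. Lemma~\ref{lem-red}(c) covers this move. A local relation can be moved off the disks, and the probe can be chosen to avoid it.

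\emph{2-handles.} Since dual bases are compatible with bending, the result does not depend on the point of the circle at which the fusion starts. By their naturality, it does not change when a coupon or an extremum passes through the circle while a projective edge keeps crossing it. In particular, one of two probes can be retracted, so the choice of probe is immaterial. Any isotopy is a composition of isotopies supported in small disks, and for each of these we choose a probe avoiding the disk. A local relation can then be moved off the circle.

\emph{3-handles.} The evaluation on $S^2$ respects local relations.

(b) Insert beforehand all the probes needed. The two operations then modify disjoint parts of the skein.

(c) For indices $(1,2)$, the attaching circle meets the red loop once and meets nothing else. So the loop is opened by dual bases for $(\un,R)$ and disappears by Lemma~\ref{lem-red}(b). For indices $(2,3)$, let $y\co\un\to X$ be the part of the skein inside the small attaching circle, with $X$ projective. It is replaced with $\sum_i\mt(yb_i)\,a_i=y$, where $(a_i,b_i)$ are dual bases for $(\un,X)$.
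\end{proof}

\subsection{Cobordisms meeting the incoming boundary}
Suppose that every component of $M\co\Sigma_0\to\Sigma_1$ meets $\Sigma_0$. Choose a generic Morse function on this cobordism without local minima in the interior. Cut $M$ into collars and thin slices around the critical levels. In each thin slice, $\Omega$ is vertical and avoids the handle. Let $\Sk(M)$ be the composition of the corresponding maps.

We use the following fact from Cerf theory: any two such functions are joined by a generic path of functions without local minima. Along this path, the only singular events are crossings of two critical values and births or deaths of cancelling pairs. (See \cite{Ce,Ki,Ju}; this is also the topological input of \cite{CGPV,CGHP}.) Shrink the coupons to points. The critical points then sweep out a 1-dimensional subset of $M\times[0,1]$, and $\Omega$ sweeps out a 2-dimensional one. So generically $\Omega$ avoids all critical points, including births and deaths. The graph therefore causes only one new kind of event: a critical level passes a coupon or an extremum of $\Omega$, away from the critical point.

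Between events, the composition is constant by Lemma~\ref{lem-ops}(a). It is unchanged at the events by Lemma~\ref{lem-ops}(b,c). Thus $\Sk(M)$ is well defined. It is compatible with gluing and disjoint unions, since Morse functions can be stacked.

\subsection{Stars}
Consider a colored $G$-sphere with at least one projective marked point. Fix a tree joining a central coupon to the marked points, and let $W$ be the product of their colors. For a section $r$ over the complement of the tree and a morphism $y\co\un\to W_r$ in $\cc$, we obtain a skein $[y]$, called a \emph{star}. Every skein on this sphere is equivalent to a star: push it across the marked points into the central coupon and evaluate it there. For $f\co\un\to W$ in $\bb$, let $B(f)$ be the 3-ball containing the same tree, pushed inside and with its coupon colored $f$.

\begin{lem}\label{lem-ball}
Suppose that every component of $M$ meets $\Sigma_0$ and that $M$ contains the ball $B(\Av(y))$. Let $M^\circ$ be the complement of this ball, with the new sphere regarded as incoming. Then $\Sk(M)(v)=\Sk(M^\circ)(v\otimes[y])$ for all $v\in\Sk(\Sigma_0)$.
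\end{lem}
\begin{proof}
Join the ball to $\Sigma_0$ by an arc avoiding the graph. Let $M'$ be the complement of a neighborhood of $\Sigma_0$, the arc, and the ball. Then $M$ is a collar containing the coupon $\Av(y)$, followed by $M'$. On the other hand, $M^\circ$ is a 1-handle joining the sphere to $\Sigma_0$, followed by $M'$. This 1-handle places the star in a face of $v$ and surrounds it with a red circle. Push the circle across the marked points of the star. We obtain $v$ with the coupon $\Av(y)$ added, which is the image of $v$ under the collar.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-ext}}
Let $M$ be admissible. In each component disjoint from $\Sigma_0$, pick a projective arc and a density $d$ of its color. A small ball around a point of this arc is $B(\Av(d))$, where $d$ is bent into a morphism with source $\un$. Remove these balls, and define $\Sk(M)$ by feeding the stars $[d]$ into the resulting cobordism.

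By Lemma~\ref{lem-ball}, removing further balls in this way does not change the result. Comparing two choices with their union, we see that $\Sk(M)$ is well defined. The same observation shows that $\Sk$ is compatible with gluing. It is symmetric monoidal by construction and extends the skein HQFT. \qed

\smallskip
We record two consequences. First, Lemma~\ref{lem-ball} now gives
\begin{equation}\label{eq-ball}
\Sk\bigl(B(\Av(y))\bigr)(1)=[y].
\end{equation}
Second, any box in $M$ can be placed in a collar. So $\Sk(M,\Omega)$ respects the linear relations given by $F$ in a box, provided the graph outside the box makes $M$ admissible. By Lemma~\ref{lem-red}(a) for $\bb$, the map $\Sk(M,\Omega)$ is therefore also defined for a bichrome graph, provided each component of $M$ with red arcs contains a projective arc.

\section{Computations in the skein graph HQFT}\label{sec-comp}

We establish here three local rules for $\Sk$ and deduce Theorem~\ref{thm-closed}.

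\subsection{Handles carrying a strand}
Let $\mu$ be a simple closed curve on $\Sigma$ avoiding the marked points, with arbitrary holonomy. Suppose that a skein $\Gamma$ meets $\mu$ in a single point, on an edge with projective color $X$. Cut $\Sigma$ along $\mu$ and cap off with two disks, each having a marked point colored $LX$. (We use the section on the left of the edge as the index $1$.) Call this surface $\Sigma_\mu$. Join the two halves of the edge to the new marked points through coupons $\iota$ and $p$. This gives a skein $\Gamma_\mu$ on $\Sigma_\mu$. Let $H_\mu\co\Sigma_\mu\to\Sigma$ be the cobordism given by a 1-handle whose core is an arc colored $LX$ joining the new marked points.

\begin{lem}\label{lem-tube}
We have $\Sk(H_\mu)(\Gamma_\mu)=\Gamma$.
\end{lem}
\begin{proof}
The cobordism $H_\mu$ is an ordinary 1-handle, attached next to the new marked points, followed by a collar in which these points are joined over the handle. So $\Sk(H_\mu)(\Gamma_\mu)$ is obtained from $\Gamma$ as follows. Replace a piece of the edge with $X\xrightarrow{\iota}(LX)_1\xrightarrow{p}X$, and add along $\mu$ a red loop of degree $1$ passing in front of $LX$. By \eqref{eq-cut}, this amounts to restoring the edge and opening the red loop by dual bases for $(R,\un)$. By Lemma~\ref{lem-red}(b), the loop disappears.
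\end{proof}

\subsection{Cutting along spheres}

\begin{lem}\label{lem-sphere}
Let $S$ be a sphere in the interior of an admissible cobordism $M$. Suppose that $S$ meets the graph in a single point, transversely, on an arc with projective color $Q$. Let $M_i$ be obtained by cutting along $S$ and gluing in two balls in which the arc ends with $a_i$ and $b_i$, where $(a_i,b_i)$ are dual bases for $(\un,Q)$ in $\bb$. Then $\Sk(M)=\sum_i\Sk(M_i)$.
\end{lem}
\begin{proof}
By the naturality of dual bases, we can assume that $Q=LX$ with $X\in\cc_1$ projective. By functoriality, it suffices to treat $M=S\times[-1,1]$, viewed as a cobordism from $\emptyset$ to two spheres. Remove a ball around a point of the arc and use the density $\iota p$. What remains is a 2-handle, whose attaching circle crosses the edge $X$ of the star $[\iota p]$. By Lemma~\ref{lem-trace}(b), $(pa_i,b_i\iota)$ are dual bases for $(\un,X)$. So we obtain $\sum_i[\iota p\,a_i]\otimes[b_i\,\iota p]$. Now $\Av(\iota p\,a_i)=a_i$ and $\Av(b_i\,\iota p)=b_i$, and \eqref{eq-ball} concludes the proof.
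\end{proof}

\subsection{The surgery formula}

\begin{lem}\label{lem-surgery}
Let $K$ be a framed knot in the interior of $M$, disjoint from $\Omega$. Suppose that the bundle is given on $M\setminus(\Omega\cup K)$ and has trivial holonomy along the longitude $\lambda$ of $K$. Suppose also that $(M,\Omega)$ satisfies the admissibility condition and that the component of $K$ contains a projective arc of $\Omega$. Let $M_K$ be the result of surgery on $K$. Then, with $K$ colored red,
$$
\Sk(M_K,\Omega)=\Sk(M,\Omega\cup K).
$$
\end{lem}
\begin{proof}
Let $P$ be the color of the projective arc. Drag this arc so that a short boundary-parallel piece of it lies in a tubular neighborhood $N$ of $K$, beside $K$. In $M_K$, the solid torus $N$ is replaced with a solid torus $N'$ which has meridian $\lambda$ and contains the same short arc. By functoriality, it suffices to show that $N$, with $K$ red, and $N'$ define the same vector in $\Sk(\partial N)$.

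To compute the vector of $N'$, remove a ball around a point of the short arc and use a density $d$ of $P$. What remains is a 1-handle with belt circle $\lambda$. So this vector is the star $[d]$ together with a red loop along $\lambda$. Make the loop blue with a chromatic map $c\in\End(R\otimes P_1)$ placed just before $d$, the index $1$ being the section over the unique face. We obtain a skein $\Gamma$ consisting of an $R$-colored loop along $\lambda$ and a $P_1$-colored edge, joined by the coupon $(\id\otimes d)c$.

The meridian $\mu$ of $K$ meets $\Gamma$ once, on the loop. The skein $\Gamma_\mu$ is the star $[y]$ with four legs, where $y=(\iota\otimes d)\,c\,(p\otimes\id)$. By Lemma~\ref{lem-tube} and \eqref{eq-ball},
$$
\Gamma=\Sk(H_\mu)([y])=\Sk\bigl(H_\mu\circ B(\Av(y))\bigr)(1).
$$
The cobordism $H_\mu\circ B(\Av(y))$ is the solid torus $N$, in which $K$ is colored $LR$, has the framing given by $\lambda$, and is joined to the short arc by the coupon $\Av(y)$. By \eqref{eq-chrB}, this coupon is a chromatic map of $\bb$. So this is $N$ with the red knot $K$ made blue.
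\end{proof}

\subsection{Proof of Theorem~\ref{thm-closed}}
We can assume that $M$ is connected and that the red arcs of $\Omega$ have been made blue. Suppose first that $M=S^3$. By local relations, we can replace $\Omega$ with an unknot carrying the coupon $f=F(\Omega')$. Remove a ball around a point of this unknot and use a density $d$. What remains is a collar followed by a 3-handle, so that
\begin{equation}\label{eq-S3}
\Sk(S^3,\Omega)=\mt(fd)=\mt^\bb(f)=F'(\Omega).
\end{equation}
In general, apply Lemma~\ref{lem-surgery} to the components of $\Lambda$ one after another. This gives $\Sk(M,\Omega)=\Sk(S^3,\Lambda\cup\Omega)$, which equals $\tau(M,\Omega)$ by \eqref{eq-S3}. \qed

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

We show that admissible cobordisms span $\Sk(\Sigma)$, that tests define linear forms on $\Sk(\Sigma)$, and that these forms separate its vectors.

\subsection{Standard graphs}\label{sec-standard}
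Let $\Sigma$ be connected of genus $n$. Identify it with the boundary of $H=D\times[0,1]$, where $D$ is a disk with $n$ holes, so that the marked points lie on the outer boundary of $D\times\{\frac12\}$. Consider the following graph in $D\times\{\frac12\}$, with vertical framing. A coupon $x$ with one leg is joined to the bottom of a coupon $y$. From the top of $y$ leave $n$ arcs, the $j$-th of which goes around the $j$-th hole and returns to $y$, followed by one arc to each marked point. The complement of this graph in $H$ retracts onto the punctured surface $\Sigma$, so the bundle extends to it uniquely.

Fix a section at $y$. A color of the $j$-th arc is then an object $Q_j\in\bb_{\beta_j}$ at one end and $\varphi_{\alpha_j}(Q_j)$ at the other. Here $\beta_j$ is the holonomy along the meridian $\mu_j\subset\Sigma$ of this arc, and $\alpha_j$ is the holonomy along the arc. The remaining legs determine the object $W$. Put
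$$
Y=Y(Q_1,\dots,Q_n)=\bigotimes_{j=1}^n\bigl(\varphi_{\alpha_j}(Q_j)^*\otimes Q_j\bigr)\otimes W
$$
and
$$
\mathcal N=\int^{Q_0,Q_1,\dots,Q_n}\Hom_\bb(\un,Q_0)\otimes_\kk\Hom_\bb(Q_0,Y),
$$
where $Q_0\in\bb_1$ and $Q_j\in\bb_{\beta_j}$ run over projective objects. The space $\mathcal N$ is finite-dimensional, as it can be computed on projective generators. Each pair of morphisms $x\co\un\to Q_0$ and $y\co Q_0\to Y$ colors the above graph and yields an admissible cobordism $H(x,y)\co\emptyset\to\Sigma$. Morphisms slide along arcs, so $x\otimes y\mapsto\Sk(H(x,y))(1)$ defines a linear map
$$
\Phi\co\mathcal N\to\Sk(\Sigma).
$$

The trace $\mt^\bb$ identifies $\Hom(\un,Q_0)^*$ with $\Hom(Q_0,\un)$. By the Yoneda lemma and projective presentations, $\mathcal N^*$ is therefore the space of dinatural families $z\co Y(Q_1,\dots,Q_n)\to\un$. The pairing is $\langle z,x\otimes y\rangle=\mt^\bb(xzy)$. In other words,
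\begin{equation}\label{eq-Ndual}
\mathcal N^*\simeq\Hom_\bb\bigl(\LL_{\alpha_1,\beta_1}\otimes\cdots\otimes\LL_{\alpha_n,\beta_n}\otimes W,\un\bigr).
\end{equation}

\begin{lem}\label{lem-onto}
The map $\Phi$ is surjective.
\end{lem}
\begin{proof}
Let $\Gamma$ be a skein. Using probes and fusion, arrange that each $\mu_j$ meets $\Gamma$ in a single point, on a projective edge $X_j$. Insert one more probe $\varepsilon\co Q\to\un$, disjoint from the curves $\mu_j$. Regard its end as a new marked point colored $Q$, capped by $\varepsilon$ in a collar. By Lemma~\ref{lem-tube}, $\Gamma$ is the image of a skein on a sphere under the cobordisms $H_{\mu_j}$ and this collar. The sphere has a projective marked point. So the skein on it is a star, and by \eqref{eq-ball} it is the vector of a ball $B(f)$. Here $f\co\un\to Q\otimes Y$, and the objects $Q_j$ are images of the $LX_j$ under the crossing. Hence $\Gamma=\Phi\bigl(f\otimes_\kk(\varepsilon\otimes\id_Y)\bigr)$, with $Q_0=Q\otimes Y$.
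\end{proof}

\subsection{Tests as linear forms}
A test may contain red arcs but no projective arc, so $\Sk$ is not directly defined on it. In the next lemma, $\Sigma$ need not be connected.

\begin{lem}\label{lem-test}
For each test $T$ on $\Sigma$, there is a linear form $\psi_T$ on $\Sk(\Sigma)$ such that $\psi_T(\Sk(M)(1))=\tau(T\circ M)$ for all admissible cobordisms $M\co\emptyset\to\Sigma$.
\end{lem}
\begin{proof}
Let $\Sigma^+$ be $\Sigma$ with one more marked point, colored $Q$, in each component. Let $\kappa\co\Sigma^+\to\Sigma$ be the collar which caps these points with $\varepsilon\co Q\to\un$. Every component of $T\circ\kappa$ contains a projective arc, so $\Sk(T\circ\kappa)$ is defined. For a skein $\Gamma$ on $\Sigma$, let $\Gamma^+$ be a skein on $\Sigma^+$ obtained by inserting probes that end at the new marked points instead of at $\varepsilon$. Then $\Sk(\kappa)(\Gamma^+)=\Gamma$.

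Let $\Gamma'$ be any skein on $\Sigma^+$, and let $\Gamma$ be the skein obtained from it by capping with $\varepsilon$. We claim that
\begin{equation}\label{eq-lift}
\Sk(T\circ\kappa)(\Gamma')=\Sk(T\circ\kappa)(\Gamma^+).
\end{equation}
Add to $\Gamma'$ probes ending at a second family of marked points, and cap both families in the collar. Make the red arcs of $T$ blue using the first family of $Q$-colored arcs. The second family can then be retracted, and we obtain the left-hand side. Using the second family instead, we obtain the right-hand side. The two results agree by Lemma~\ref{lem-red}(a).

By \eqref{eq-lift}, the scalar $\psi_T(\Gamma)=\Sk(T\circ\kappa)(\Gamma^+)$ does not depend on the probes. It respects the local relations, since the probes can avoid any given disk. So $\psi_T$ is a linear form on $\Sk(\Sigma)$, and \eqref{eq-lift} reads $\psi_T\,\Sk(\kappa)=\Sk(T\circ\kappa)$.

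Finally, let $M$ be admissible. Insert sections in $\bb$ of $\varepsilon\otimes\id_P$ in projective arcs $P$ of $M$, and lead the $Q$-strands to the new marked points. This gives a cobordism $M^+\co\emptyset\to\Sigma^+$ such that $\kappa\circ M^+$ differs from $M$ by local relations. By Theorem~\ref{thm-closed},
\[
\psi_T(\Sk(M)(1))=\Sk(T\circ\kappa\circ M^+)=\Sk(T\circ M)=\tau(T\circ M).\qedhere
\]
\end{proof}

\subsection{Separation}
Let $\Sigma$ be connected again, and let $z\in\mathcal N^*$. Define a test $T_z$ as the mirror image of $H$, with the mirror image of the standard graph and of the bundle. The arcs are reversed, the coupon $x$ and its leg are deleted, the $n$ arcs around the holes are red, and the remaining coupon carries $z$.

\begin{lem}\label{lem-pair}
We have $\psi_{T_z}\Phi=\langle z,-\rangle$ on $\mathcal N$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem-test} and Theorem~\ref{thm-closed}, $\psi_{T_z}\Phi(x\otimes y)=\Sk(T_z\circ H(x,y))$. The closed manifold here is the double of $H$. The double of the disk bounded by $\mu_j$ is a sphere which meets the graph in two points. One lies on the arc colored $Q_j$, and the other on the oppositely oriented $j$-th red arc.

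Make the red arcs blue, with generators $R_j$, away from these spheres. At each sphere, fuse the two strands and apply Lemma~\ref{lem-sphere}. The manifold becomes $S^3$. The $j$-th red loop is opened, and its ends are attached to the two ends of the arc $Q_j$ by dual bases for $(Q_j,R_j)$. By Lemma~\ref{lem-red}(b), the arc $Q_j$ now runs through the coupon $z$ in place of the red arc. We are left with the planar graph in $S^3$ representing the composition of $x$, $y$, and $z_{Q_1,\dots,Q_n}$. By \eqref{eq-S3}, its value is $\mt^\bb(xzy)$.
\end{proof}

\subsection{End of the proof}
Let $\Sigma$ be connected. The map $\Phi$ is surjective by Lemma~\ref{lem-onto} and injective by Lemma~\ref{lem-pair}. Together with \eqref{eq-Ndual}, this computes $\Sk(\Sigma)$ as in \eqref{eq-state}. It also shows that the vectors $\Sk(M)(1)$ span $\Sk(\Sigma)$ and that the forms $\psi_{T_z}$ span its dual. Taking disjoint unions of cobordisms and of tests, we see that for every $\Sigma$ the vectors $\Sk(M)(1)$ span $\Sk(\Sigma)$ and the forms $\psi_T$ span its dual.

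By Lemma~\ref{lem-test}, a combination $\sum_k\lambda_kM_k$ therefore vanishes in $\V(\Sigma)$ if and only if $\sum_k\lambda_k\Sk(M_k)(1)=0$. Thus $M\mapsto\Sk(M)(1)$ induces an isomorphism $\V(\Sigma)\to\Sk(\Sigma)$. These isomorphisms commute with cobordisms and with disjoint unions, because $\Sk$ is a symmetric monoidal functor. \qed

\smallskip
This proves Theorem~\ref{thm-intro-graph}. Restricting to unmarked surfaces and empty graphs, we obtain Theorem~\ref{thm-intro}.

\section{Special cases}

\subsection{Closed $G$-manifolds}
Let $M$ be a closed connected 3-manifold with a $G$-bundle. Remove a ball from $M$ and apply the skein HQFT to a skein on the boundary sphere with evaluation $1$. This gives the invariant $\mathcal K_\cc(M)$ of \cite{CGHP}. For representations of unrestricted quantum groups at roots of unity, it is shown there to recover the modified Turaev--Viro invariants.

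\begin{cor}
Let $\Lambda$ be a surgery link for $M$, colored red. Let $O$ be an unknot split from $\Lambda$, with a projective color in $\bb$ and a coupon $f$ such that $\mt^\bb(f)=1$. Then $\mathcal K_\cc(M)=F'(\Lambda\sqcup O)$.
\end{cor}
\begin{proof}
The space $\Sk(S^2)$ is one-dimensional by \eqref{eq-state}. A ball containing $O$ gives a vector of evaluation $1$ in it, by \eqref{eq-S3}. Now apply Theorem~\ref{thm-closed}.
\end{proof}

\subsection{Fusion categories}\label{sec-fusion}
Suppose that $\kk$ is algebraically closed and that $\cc$ is an additive spherical $G$-fusion category with $\Delta=\dim(\cc_1)\neq0$. Take for $\mt$ the categorical trace $\mathrm{tr}$. By \cite{TV2}, $\bb$ is $G$-modular. A red loop in $\cc$ is the sum $\sum_i\dim(i)\,i$ over the simple objects of the given degree. Hence $\Av(\id)=\Delta\,\id$ and $\mt^\bb=\Delta^{-1}\mathrm{tr}$, and a red loop in $\bb$ is $\Delta^{-1}\sum_J\dim(J)\,J$. For a link $\Lambda$ with $k$ components, \eqref{eq-tau} becomes
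$$
\tau(M,\Omega)=\Delta^{-k-1}\sum_{J_1,\dots,J_k}\dim(J_1)\cdots\dim(J_k)\,F(\Lambda_{J_1,\dots,J_k}\cup\Omega),
$$
which is the surgery invariant of \cite{TV3,TV4}.

The surgery graph HQFT of \cite{TV4} is non-degenerate and is defined on a category with duals. It is therefore recovered from its values on closed manifolds by the universal construction. Here red arcs expand into colored ones, and every cobordism becomes admissible after adding small unknots colored $\un$. So this HQFT restricts to $\V$ on admissible cobordisms. By \cite{TV4} and Theorem~\ref{thm-main}, $\Sk$ is then the state sum graph HQFT. For a triangulated closed manifold the dictionary is direct: vertices, edges, triangles, and tetrahedra are handles which contribute $\Delta^{-1}$, the weights $\dim(i)$, the contractions, and the $6j$-symbols.

\subsection{Proof of Corollary~\ref{cor-intro}}\label{sec-G1}
Let $G=1$ and let $\kk$ be algebraically closed. The Drinfeld center $\bb$ is then modular in the sense of \cite{DGGPR}, see \cite{Sh}. Put $\LL=\LL_{1,1}$. We recall what we need from \cite[Sections 3 and 4]{DGGPR}. Their invariant of closed manifolds is computed from a surgery link by evaluating red components with an integral $\un\to\LL$ and cutting a projective edge with a modified trace. It is normalized by powers of the stabilization coefficients $\Delta_\pm$ and of a square root of $\Delta_+\Delta_-$. Their TQFT is obtained from this invariant by the universal construction. Its state spaces are spanned by admissible cobordisms without red edges, and for a connected surface of genus $n$ the state space has the dimension of $\Hom_\bb(\LL^{\otimes n}\otimes W,\un)$.

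For projective $P\in\bb$, bend a chromatic map into a morphism $P\to R^*\otimes R\otimes P$ and project it to $\ell_P\co P\to\LL\otimes P$. By Lemma~\ref{lem-red}(a), $\ell_P$ is independent of the choices, is natural in $P$, and satisfies $\ell_{P\otimes V}=\ell_P\otimes\id_V$. By naturality, $(\id_\LL\otimes\varepsilon)\ell_Q$ vanishes on the kernel of $\varepsilon\co Q\to\un$, so it equals $\ell\varepsilon$ for some $\ell\co\un\to\LL$. Naturality with respect to $\varepsilon\otimes\id_P$ then gives $\ell_P=\ell\otimes\id_P$. The morphism $\ell$ is non-zero by Lemma~\ref{lem-red}(b), and the computation proving Lemma~\ref{lem-red}(c) shows that it is an integral.

We use the integral $\ell$ and the trace $\mt^\bb$ in the construction of \cite{DGGPR}. Red loops are then evaluated as in this paper. Theorem~\ref{thm-closed}, applied to the presentations of $S^3$ by the unknots with framings $\pm1$, gives $\Delta_\pm=1$. We choose the square root $1$. Then their theory has no anomaly and their closed invariant is $\tau$.

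Our tests $T_z$ are among their bichrome cobordisms, with $z$ viewed as a morphism $\LL^{\otimes n}\otimes W\to\un$. Disjoint unions of these tests separate the vectors of $\V(\Sigma)$. Hence sending each cobordism to itself defines a natural monoidal surjection from their state spaces onto ours. By \eqref{eq-state} the dimensions agree, so it is an isomorphism. Corollary~\ref{cor-intro} now follows from Theorem~\ref{thm-main}. \qed

\appendix

\section{The strict model and the relative center}

In \cite{GNN,TV2}, the $G$-center is the category $\zz$ of objects of $\cc$ equipped with half braidings relative to $\cc_1$. Restriction to the index $1$ and to $X\in\cc_1$ gives an exact pivotal monoidal functor $\rho\co\bb\to\zz$.

\begin{lem}
The functor $\rho$ is an equivalence. When the crossing and the $G$-braiding of \cite{TV2} are defined, they correspond under $\rho$ to those of $\bb$.
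\end{lem}
\begin{proof}
The formula proving Lemma~\ref{lem-free}(a), with $Y\in\cc_1$, shows that $\Hom_\zz(\rho LX,Z)\simeq\Hom_\cc(X,Z)$ for all $Z\in\zz$. So in each degree, $\rho$ carries the projective generator $LR$ to a projective generator and is bijective on its endomorphisms. Being exact, it is an equivalence.

Let $\varphi'$ be the crossing of \cite{TV2} and let $\tau'$ be its enhanced $G$-braiding, see \cite[Appendix A]{TV4}. For $Z\in\zz$, let $A_s$ be the object of $\cc$ underlying $\varphi'_s(Z)$. Let $\sigma_{s,X}$ be $\tau'_{\varphi'_s(Z),X}$ followed by the constraint $\varphi'_{|X|}\varphi'_s\simeq\varphi'_{s|X|}$. The distributivity of $\tau'$ in its second variable says that $A$ is an object of $\bb$, and distributivity in the first says that $Z\mapsto A$ is monoidal. This functor is a quasi-inverse of $\rho$. It intertwines the crossings through the constraints $\varphi'_s\varphi'_h\simeq\varphi'_{hs}$, and it intertwines the $G$-braidings by the definition of $\sigma$.
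\end{proof}

\begin{thebibliography}{DGGPR}

\bibitem[AR]{AR} M. Auslander, I. Reiten, \emph{On a theorem of E. Green on the dual of the transpose}, in: Representations of finite-dimensional algebras, CMS Conf. Proc. 11 (1991), 53--65.

\bibitem[Ba]{Ba} B. Balsam, \emph{Turaev-Viro invariants as an extended TQFT II}, arXiv:1010.1222.

\bibitem[BCG]{BCG} N. Bridges, S. Cui, N. Geer, \emph{Chromatic spherical and renormalized Reshetikhin-Turaev invariants for Drinfeld centers}, arXiv:2611.06708.

\bibitem[BGM]{BGM} E. Bernaschini, C. Galindo, M. Mombelli, \emph{Group actions on 2-categories}, arXiv:1702.02627.

\bibitem[BHMV]{BHMV} C. Blanchet, N. Habegger, G. Masbaum, P. Vogel, \emph{Topological quantum field theories derived from the Kauffman bracket}, Topology 34 (1995), 883--927.

\bibitem[CC]{CC} L. Chang, S. X. Cui, \emph{On two invariants of three manifolds from Hopf algebras}, arXiv:1710.09524.

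\bibitem[Ce]{Ce} J. Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES 39 (1970), 5--173.

\bibitem[CGHP]{CGHP} F. Costantino, N. Geer, B. Ha\"{\i}oun, B. Patureau-Mirand, \emph{Graded spherical skein 2+1-$G$-HQFT and modified Turaev-Viro invariants}, arXiv:2603.23440.

\bibitem[CGPT]{CGPT} F. Costantino, N. Geer, B. Patureau-Mirand, V. Turaev, \emph{Kuperberg and Turaev-Viro invariants in unimodular categories}, Pacific J. Math. 306 (2020), 421--450.

\bibitem[CGPV]{CGPV} F. Costantino, N. Geer, B. Patureau-Mirand, A. Virelizier, \emph{Non-compact (2+1)-TQFTs from non-semisimple spherical categories}, arXiv:2302.04509.

\bibitem[DGGPR]{DGGPR} M. De Renzi, A. M. Gainutdinov, N. Geer, B. Patureau-Mirand, I. Runkel, \emph{3-dimensional TQFTs from non-semisimple modular categories}, Selecta Math. 28 (2022), no. 42; arXiv:1912.02063.

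\bibitem[DS]{DS} B. Day, R. Street, \emph{Centres of monoidal categories of functors}, Contemp. Math. 431 (2007), 187--202.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[GNN]{GNN} S. Gelaki, D. Naidu, D. Nikshych, \emph{Centers of graded fusion categories}, Algebra Number Theory 3 (2009), 959--990.

\bibitem[GPV]{GPV} N. Geer, B. Patureau-Mirand, A. Virelizier, \emph{Traces on ideals in pivotal categories}, Quantum Topol. 4 (2013), 91--124.

\bibitem[Ju]{Ju} A. Juh\'asz, \emph{Defining and classifying TQFTs via surgery}, Quantum Topol. 9 (2018), 229--321.

\bibitem[Ki]{Ki} R. Kirby, \emph{A calculus for framed links in $S^3$}, Invent. Math. 45 (1978), 35--56.

\bibitem[KL]{KL} T. Kerler, V. Lyubashenko, \emph{Non-semisimple topological quantum field theories for 3-manifolds with corners}, Lecture Notes in Math. 1765, Springer, 2001.

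\bibitem[Ly]{Ly} V. Lyubashenko, \emph{Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity}, Comm. Math. Phys. 172 (1995), 467--516.

\bibitem[MSWY]{MSWY} L. M\"uller, C. Schweigert, L. Woike, Y. Yang, \emph{The Lyubashenko modular functor for Drinfeld centers via non-semisimple string-nets}, Adv. Math. 488 (2026), 110770.

\bibitem[Sh]{Sh} K. Shimizu, \emph{Ribbon structures of the Drinfeld center of a finite tensor category}, Kodai Math. J. 46 (2023), 75--114.

\bibitem[Tu]{Tu} V. Turaev, \emph{Homotopy quantum field theory}, EMS Tracts in Math. 10, European Math. Soc., 2010.

\bibitem[TV1]{TV1} V. Turaev, A. Virelizier, \emph{On 3-dimensional homotopy quantum field theory, I}, Internat. J. Math. 23 (2012), 1250094.

\bibitem[TV2]{TV2} V. Turaev, A. Virelizier, \emph{On the graded center of graded categories}, arXiv:1208.5696.

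\bibitem[TV3]{TV3} V. Turaev, A. Virelizier, \emph{On 3-dimensional homotopy quantum field theory II: the surgery approach}, arXiv:1303.1331.

\bibitem[TV4]{TV4} V. Turaev, A. Virelizier, \emph{On 3-dimensional homotopy quantum field theory III: comparison of two approaches}, arXiv:1911.10257.

\bibitem[TV5]{TV5} V. Turaev, A. Virelizier, \emph{Monoidal categories and topological field theory}, Progr. Math. 322, Birkh\"auser, 2017.

\end{thebibliography}

\end{document}
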